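\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\cR}{\mathcal{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the Kodalen--Martin theorem\\
on the connectivity of basis relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kodalen and Martin proved that a connected basis relation of a symmetric
association scheme, if it is not complete multipartite, stays connected after
the deletion of a vertex and its neighbors exactly when no two vertices have
the same neighborhood. We give a short proof, which consists of choosing a
component of largest spectral radius and making one count. Commutativity is not
used, so the corollaries of the theorem carry over to non-commutative schemes.
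\end{abstract}

\section{Introduction}

The smallest disconnecting sets of a connected strongly regular graph are the
neighborhoods of its vertices. This was proved in 1985 by Brouwer and Mesner
\cite{BM}, and in 2009 Brouwer and Koolen \cite{BK} obtained the same
conclusion for distance-regular graphs of valency greater than two. For a
connected basis relation of valency $k$ in a symmetric association scheme,
Godsil \cite{G} predicted edge connectivity $k$ and Brouwer \cite{B} predicted
vertex connectivity $k$. These conjectures are proved in recent preprints of
Sun, Yang and Xu \cite{SYX} and of Li and Zhang \cite{LZ}, respectively.

Knowing that the connectivity is $k$ does not tell us what happens when we
delete the $k+1$ vertices of a closed neighborhood. For a primitive strongly
regular graph the remainder is connected; see Gardiner, Godsil, Hensel and
Royle \cite{GGHR}. Cioab\u{a} and Koolen \cite{CK} studied complements of balls
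in distance-regular graphs. For all symmetric schemes the question was settled
in 2017 by Kodalen and Martin \cite{KM}. Their result is the main theorem of
the last chapter of Kodalen's thesis \cite{K}, and it is the subject of this
note.

In a graph $\Gamma$, let $\Gamma(a)$ be the set of neighbors of $a$, let
$a^\perp=\{a\}\cup\Gamma(a)$, and let $\Gamma_a=\Gamma\setminus a^\perp$. Two
distinct vertices with equal neighborhoods are \emph{twins}. Twins are never
adjacent, and the complete multipartite graphs are those in which all pairs of
distinct non-adjacent vertices are twins. The \emph{unweighted distribution
diagram} of a relation $R_i$ in a symmetric $d$-class scheme is the graph on
$\{0,\dots,d\}$, loops allowed, in which $j$ and $\ell$ are joined when
$p^j_{i\ell}>0$.

\begin{thm}[{\cite{KM}; \cite[Theorem 6.1]{K}}]\label{main}
Let $\Gamma=(X,R_i)$ be a connected graph in a symmetric association scheme,
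with unweighted distribution diagram $H$. If $\Gamma$ is not complete
multipartite, then these four conditions are equivalent:
\begin{itemize}
\item[(1)] $\Gamma_a$ is connected for some $a\in X$;
\item[(2)] $\Gamma_a$ is connected for every $a\in X$;
\item[(3)] $H\setminus\{0,i\}$ is connected;
\item[(4)] $\Gamma$ has no twins.
\end{itemize}
\end{thm}

The next three statements are Corollaries 6.2--6.4 of \cite{K}, where the
scheme is assumed to be commutative. We leave out complete graphs, for which
there is nothing to prove.

\begin{cor}\label{cors}
Let $(X,\cR)$ be an association scheme, not necessarily commutative, and
suppose that $\Gamma=(X,R_i\cup R_i^T)$ is connected and not complete. Let
$a\in X$.
\begin{itemize}
\item[(a)] At most one component of $\Gamma\setminus\Gamma(a)$ has more than
one vertex.
\item[(b)] If $T\subseteq a^\perp$ and $\Gamma(a)\not\subseteq T$, then
$\Gamma\setminus T$ is connected.
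\item[(c)] If $K$ is a clique, then $\Gamma\setminus K$ is connected.
\end{itemize}
\end{cor}

The implications $(2)\Rightarrow(1)\Rightarrow(3)\Rightarrow(4)$ are easy, and
for these we follow Kodalen and Martin. The difficulty lies in the way back.
Their proof, the only earlier one we know of, goes in two stages. For
$(4)\Rightarrow(3)$ they split $H\setminus\{0,i\}$ into three parts, refine the
resulting partition of $\Gamma_a$ by means of a second basepoint, reduce to
diameter two through a series of lemmas on paths, and then compare two minimal
intersection numbers. For $(3)\Rightarrow(2)$ they make a second reduction to
diameter two and a second extremal count. We replace both stages by a direct
proof of $(4)\Rightarrow(2)$ which involves neither distances nor the diagram
$H$. Section~\ref{sec:rho} records that the spectral radius of $\Gamma_a$ does
not depend on $a$, and Section~\ref{sec:dec} contains the argument itself.

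Several ingredients have a history. Comparing components seen from two
basepoints is already central to \cite{KM}. Spectral radii of components are
used, together with interlacing, in \cite{BM,BK,CK}, and in \cite{CK} they are
computed from a truncated intersection matrix, as in Lemma~\ref{base} below.
The first step of Proposition~\ref{dec} adapts a folklore argument, familiar
from proofs of Dirac's theorem \cite{D} on simplicial vertices of chordal
graphs, in which one takes a largest component among those of all the graphs
$\Gamma_a$; compare the moplexes of Berry and Bordat \cite{BB}. If ``largest''
refers to the number of vertices, that argument speaks only about one
well-chosen basepoint. Our observation is that if it refers to the spectral
radius, then in an association scheme every basepoint is well chosen.

\section{The spectral radius of $\Gamma_a$}\label{sec:rho}

For a graph $\Delta$ with non-empty vertex set $V\Delta$, let $\rho(\Delta)$ be
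the largest eigenvalue of its adjacency matrix. Clearly $\rho(\Delta)$ is
attained on some component. Write $\Delta[Y]$ for the subgraph induced on $Y$.
We need the following textbook part of the Perron--Frobenius theorem (see
\cite[Section 2.2]{BH}), whose proof we include for completeness.

\begin{lem}\label{PF}
The eigenvalue $\rho(\Delta)$ has a non-negative eigenvector. If
$\emptyset\ne Y\subseteq V\Delta$, then $\rho(\Delta[Y])\le\rho(\Delta)$, and
the inequality is strict when $\Delta$ is connected and $Y\neq V\Delta$.
\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix. The maximum of $f^TAf$ over unit vectors $f$
is $\rho(\Delta)$, and it is attained only at eigenvectors for $\rho(\Delta)$.
Replacing the entries of $f$ by their absolute values does not decrease
$f^TAf$, which proves the first claim. Now extend a non-negative unit
eigenvector for $\rho(\Delta[Y])$ by zeros to a vector $f$ on $V\Delta$. Then
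$\rho(\Delta[Y])=f^TAf\le\rho(\Delta)$. Equality gives $Af=\rho(\Delta)f$, so
if $f$ vanishes at a vertex, it vanishes at all neighbors of that vertex. For
$\Delta$ connected and $Y\ne V\Delta$ this would force $f=0$.
\end{proof}

An \emph{association scheme} $(X,\cR)$ is a partition of $X\times X$, with $X$
finite, into non-empty relations $R_0,\dots,R_d$ such that $R_0$ is the
identity relation, each transpose $R_j^T$ is some $R_{j'}$, and the number
\[
p^j_{gh}=\bigl|\{z : (x,z)\in R_g,\ (z,y)\in R_h\}\bigr|
\]
is the same for all $(x,y)\in R_j$. It is \emph{symmetric} if $j'=j$ for all
$j$. The set $R_j(a)=\{x:(a,x)\in R_j\}$ has size $p^0_{jj'}$ for every $a$, so
it is never empty.

Fix $i\ne0$, put $D=\{i,i'\}$, and let $\Gamma=(X,R_i\cup R_{i'})$. In the
setting of Theorem~\ref{main} we simply have $D=\{i\}$. The axioms give two
properties of $\Gamma$.
\begin{itemize}
\item[(E)] $\Gamma$ is \emph{edge-regular}: it is regular, of valency $k$ say,
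and the ends of every edge have the same number $\lambda$ of common neighbors.
Indeed, each edge has an orientation in $R_i$, so
$\lambda=\sum_{g,h\in D}p^i_{gh}$.
\item[(Q)] Each vertex of $R_j(a)$ has exactly
$B_{j\ell}:=\sum_{h\in D}p^j_{\ell h}$ neighbors in $R_\ell(a)$, whatever the
basepoint $a$.
\end{itemize}
The next lemma is the standard argument for equitable partitions.

\begin{lem}\label{base}
If $\Gamma$ is not complete, then $\rho(\Gamma_a)$ is the same for all
$a\in X$.
\end{lem}

\begin{proof}
Let $B$ be the matrix $(B_{j\ell})$ with $j,\ell\notin\{0\}\cup D$. Let $A_a$
be the adjacency matrix of $\Gamma_a$, and let $N_a$ be the matrix whose
columns are the characteristic vectors, on $V\Gamma_a$, of the sets $R_j(a)$
with $j\notin\{0\}\cup D$. Property (Q) says that $A_aN_a=N_aB$ for every $a$.

Take a non-negative eigenvector $f$ of $A_a$ for $\rho=\rho(\Gamma_a)$. Then
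$f^TN_a\ne0$ and $(f^TN_a)B=\rho f^TN_a$. Thus $\rho$ is an eigenvalue of $B$,
say $Bu=\rho u$ with $u\neq0$. For any $b\in X$ we now have $N_bu\ne0$ and
$A_bN_bu=\rho N_bu$. Hence $\rho(\Gamma_b)\ge\rho(\Gamma_a)$ for all $a$ and
$b$.
\end{proof}

\section{The decomposition $\{C,S,M\}$}\label{sec:dec}

This section makes no reference to association schemes.

\begin{prop}\label{dec}
Let $\Gamma$ be a connected edge-regular graph on $X$ which is not complete,
and let $a$ be a vertex for which $\rho(\Gamma_a)$ is largest. Then $X$ has a
partition into non-empty sets $C$, $S$, $M$ such that
\begin{itemize}
\item[(i)] $\Gamma[C]$ is connected and every vertex of $S$ has a neighbor in
$C$;
\item[(ii)] $a\in M$, and $\Gamma(b)=S$ for every $b\in M$.
\end{itemize}
\end{prop}

\begin{proof}
Let $C$ be the vertex set of a component of $\Gamma_a$ with
$\rho(\Gamma[C])=\rho(\Gamma_a)$. Among the vertices outside $C$, let $S$
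consist of those with a neighbor in $C$, and $M$ of those without. Then (i)
holds and $a\in M$. Also $S\ne\emptyset$, since $\Gamma$ is connected.

First, \emph{every $b\in M$ is adjacent to every $s\in S$.} Otherwise
$C\cup\{s\}$ induces a connected subgraph of $\Gamma_b$, and Lemma~\ref{PF}
gives
\[
\rho(\Gamma_b)\ \ge\ \rho(\Gamma[C\cup\{s\}])\ >\ \rho(\Gamma[C])\ =\
\rho(\Gamma_a),
\]
contrary to the choice of $a$.

Second, \emph{$M$ contains no edge.} Suppose $b,c\in M$ are adjacent, and pick
$s\in S$. Neither $b$ nor $c$ has a neighbor in $C$. On the other hand,
$\Gamma(b)$ contains $S$, while $\Gamma(s)$ contains $M$ and a vertex of $C$.
Therefore
\[
\Gamma(b)\cup\Gamma(c)\ \subseteq\ M\cup S\ \subsetneq\
\Gamma(b)\cup\Gamma(s).
\]
But $bc$ and $bs$ are both edges, so the two outer sets both have size
$2k-\lambda$, a contradiction.

So a vertex of $M$ is adjacent to all of $S$ and to nothing in $C\cup M$, which
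is (ii).
\end{proof}

\begin{remark}
The condition on $a$ cannot be dropped. Subdivide one edge in each of two
copies of $K_{3,3}$ and join the two new vertices. This graph is cubic and
triangle-free, hence edge-regular. If $a$ is one of the new vertices, then
$\Gamma_a$ has components with four and six vertices, so no partition as above
exists.
\end{remark}

\section{Proofs of the theorem and the corollary}

In both proofs, property (E) and Lemma~\ref{base} allow us to apply
Proposition~\ref{dec} at \emph{every} vertex $a$ of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{main}]
$(4)\Rightarrow(2)$. Let $a\in X$ and take $C$, $S$, $M$ from
Proposition~\ref{dec}. Then $S=\Gamma(a)$, and $M=\{a\}$ because $a$ has no
twin. So $\Gamma_a=\Gamma[C]$, which is connected.

$(2)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(3)$. As the scheme is symmetric, $B_{j\ell}=p^j_{i\ell}$. By
(Q), for any $a$, the indices $j$ and $\ell$ are therefore joined in $H$
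exactly when $\Gamma$ has an edge between $R_j(a)$ and $R_\ell(a)$. The map
which sends $R_j(a)$ to $j$ thus takes the vertices of $\Gamma_a$ onto those of
$H\setminus\{0,i\}$, and takes walks to walks. If $\Gamma_a$ is connected, so
is $H\setminus\{0,i\}$.

$(3)\Rightarrow(4)$. Suppose $a$ has a twin $b\in R_j(a)$, so that
$j\notin\{0,i\}$. All neighbors of $b$ lie in $R_i(a)$. Hence $p^j_{ii}=k$, and
$i$ is the only neighbor of $j$ in $H$. By (3), $j$ must be the only vertex of
$H\setminus\{0,i\}$. Then any two distinct non-adjacent vertices are in
relation $R_j$, so they have $k$ common neighbors and are twins. This makes
$\Gamma$ complete multipartite, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cors}]
Take $C$, $S$, $M$ from Proposition~\ref{dec}, so that $S=\Gamma(a)$.

(a) The components of $\Gamma\setminus S$ are $\Gamma[C]$ and the single
vertices of $M$.

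(b) The set $T$ is disjoint from $C$, and $S\setminus T\neq\emptyset$. Each
vertex of $S\setminus T$ has a neighbor in the connected graph $\Gamma[C]$, and
each vertex of $M\setminus T$ is adjacent to all of $S\setminus T$.

(c) We may assume that $K\ne\emptyset$ and choose $a$ in $K$, so that
$K\subseteq a^\perp$. If $\Gamma(a)\subseteq K$, then $K$ is a clique of size
$k+1$ in a connected $k$-regular graph, and $\Gamma$ is complete. So
$\Gamma(a)\not\subseteq K$, and (b) applies.
\end{proof}

\end{document}
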